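\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Da}{(-\Delta)^{\alpha/2}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}[section]
\renewcommand{\theknown}{\arabic{section}.\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Area Function Characterizations
of Sobolev Spaces via Averages on Balls
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35.
\endgraf {\it Key words and phrases.} Sobolev space, ball average,
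Lusin area function, $g_\lambda^*$-function, change of aperture.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
This paper gives a short proof of the theorems of Dai, Liu, Yang and Yuan
that describe $W^{\alpha,p}(\Rn)$, for $\alpha\in(0,2]$ and
$p\in(\max\{1,\frac{2n}{2\alpha+n}\},\infty)$, by the Lusin area function
and the $g_\lambda^*$-function of ball averages. One pointwise inequality
reduces the upper estimate, for all these $\alpha$ and $p$, to a change of
aperture in the classical area function. The lower estimate follows by
duality. A single test function shows that the characterizations fail for
$p\in(1,\frac{2n}{2\alpha+n}]$, including the endpoint left open in the
original paper.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Sobolev spaces of order one can be defined on a metric measure space through
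substitutes for the gradient \cite{Haj,Shan}. The search for definitions of
higher order has led to descriptions of the Euclidean spaces that involve only
the \emph{ball averages}
$$B_tf(x):=\frac1{|B(x,t)|}\int_{B(x,t)}f(y)\,dy,
\qquad x\in\Rn,\ t\in(0,\infty).$$

Let $\Sch_0$ be the space of Schwartz functions $u$ with
$\wh u\in C_c^\infty(\Rn\setminus\{0\})$. For $\alpha>0$ and $p\in(1,\infty)$,
a function $f\in L^p(\Rn)$ belongs to the \emph{Sobolev space}
$W^{\alpha,p}(\Rn)$ if $|\xi|^\alpha\wh f=\wh h$ for some $h\in L^p(\Rn)$,
in the sense that
\begin{equation}\label{def}
\int_\Rn f\,\Da u\,dx=\int_\Rn hu\,dx,\qquad u\in\Sch_0.
\end{equation}
One then writes $h=\Da f$. For $f,g\in L^p(\Rn)$ and $\alpha\in(0,2)$, put
$$F_{\alpha,f}(y,t):=\frac{B_tf(y)-f(y)}{t^\alpha},\qquad
F_{f,g}(y,t):=\frac{B_tf(y)-f(y)}{t^2}-B_tg(y).$$
The starting point of the subject is a result of Alabern, Mateu and Verdera
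\cite{AMV}, which we recall only for comparison.

\begin{known}\label{tA}
Let $p\in(1,\infty)$, $f\in L^p(\Rn)$ and
$\cG(F):=\{\int_0^\infty|F(\cdot,t)|^2\frac{dt}t\}^{1/2}$.
For $\alpha\in(0,2)$, $f\in W^{\alpha,p}(\Rn)$ if and only if
$\cG(F_{\alpha,f})\in L^p(\Rn)$. Likewise, $f\in W^{2,p}(\Rn)$ if and only if
$\cG(F_{f,g})\in L^p(\Rn)$ for some $g\in L^p(\Rn)$.
\end{known}

The other two square functions of Littlewood--Paley theory behave differently.
For a measurable $F$ on $\Rn\times(0,\infty)$, $a\ge1$ and $\lambda>1$, let
\begin{align*}
\cA_a(F)(x)&:=\left\{\int_0^\infty\int_{B(x,at)}|F(y,t)|^2\,dy\,
\frac{dt}{t^{n+1}}\right\}^{\frac12},\qquad \cA:=\cA_1,\\
\cG_\lambda^*(F)(x)&:=\left\{\int_0^\infty\int_\Rn|F(y,t)|^2
\left(\frac t{t+|x-y|}\right)^{\lambda n}dy\,
\frac{dt}{t^{n+1}}\right\}^{\frac12}.
\end{align*}
The \emph{Lusin area functions} of ball averages are
$\cS(f,g):=\cA(F_{f,g})$ and $\cS_\alpha(f):=\cA(F_{\alpha,f})$, and the
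\emph{$g_\lambda^*$-functions} are
$\cG_\lambda^*(f,g):=\cG_\lambda^*(F_{f,g})$ and
$\cG_{\alpha,\lambda}^*(f):=\cG_\lambda^*(F_{\alpha,f})$.
He, Yang and Yuan \cite{HYY} characterized $W^{2,p}(\Rn)$ by these functions
when $p\ge2$ or $n\le3$. Dai, Liu, Yang and Yuan \cite{DLYY} treated all
dimensions and all $\alpha\in(0,2]$, and found that $p$ has to be restricted.
Our purpose is to give a short proof of their two theorems, in the following
form.

\begin{theorem}\label{t1}
Let $n\in\mathbb N$.
\begin{itemize}
\item[\rm(I)] Let $p\in(\max\{1,\frac{2n}{4+n}\},\infty)$ and
$\lambda\in(\max\{1,2/p\},\infty)$. For $f\in L^p(\Rn)$, these conditions are
equivalent:
\begin{itemize}
\item[\rm(i)] $f\in W^{2,p}(\Rn)$;
\item[\rm(ii)] $\cS(f,g)\in L^p(\Rn)$ for some $g\in L^p(\Rn)$;
\item[\rm(iii)] $\cG_\lambda^*(f,g)\in L^p(\Rn)$ for some $g\in L^p(\Rn)$.
\end{itemize}
When they hold, $g=\frac{\Delta f}{2n+4}$ is the unique element of $L^p(\Rn)$
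satisfying {\rm(ii)} or {\rm(iii)}, and
$\|\cS(f,g)\|_p\sim\|\cG_\lambda^*(f,g)\|_p\sim\|\Delta f\|_p$.
\item[\rm(II)] If $1<p\le\frac{2n}{4+n}$, then some $f\in C_c^\infty(\Rn)$
satisfies {\rm(i)} but neither {\rm(ii)} nor {\rm(iii)}, for any $\lambda$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $n\in\mathbb N$ and $\alpha\in(0,2)$.
\begin{itemize}
\item[\rm(I)] Let $p\in(\max\{1,\frac{2n}{2\alpha+n}\},\infty)$ and
$\lambda\in(\max\{1,2/p\},\infty)$. For $f\in L^p(\Rn)$, these conditions are
equivalent:
\begin{itemize}
\item[\rm(i)] $f\in W^{\alpha,p}(\Rn)$;
\item[\rm(ii)] $\cS_\alpha(f)\in L^p(\Rn)$;
\item[\rm(iii)] $\cG_{\alpha,\lambda}^*(f)\in L^p(\Rn)$.
\end{itemize}
When they hold,
$\|\cS_\alpha(f)\|_p\sim\|\cG_{\alpha,\lambda}^*(f)\|_p\sim\|\Da f\|_p$.
\item[\rm(II)] If $1<p\le\frac{2n}{2\alpha+n}$, then some
$f\in C_c^\infty(\Rn)$ satisfies {\rm(i)} but neither {\rm(ii)} nor
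{\rm(iii)}, for any $\lambda$.
\end{itemize}
\end{theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{DLYY} and the result of
\cite{HYY} just mentioned. They also decide the case $p=\frac{2n}{2\alpha+n}$,
which \cite{DLYY} leaves open. Among later works, Sato, Wang, Yang and Yuan
\cite{SWYY} extended the characterizations to more general averages and proved
weak type estimates at that exponent. Chang, Liu, Yang and Yuan \cite{CLYY}
considered Triebel--Lizorkin spaces. For Sobolev spaces with $p<2$, their
upper estimate requires $\alpha<1$ and is derived from a known
characterization by differences. For $\alpha<2$ one could also appeal to the
characterizations by local oscillations in \cite{Dor,See}. Such results already
contain the restriction on $p$, and we use none of them.

Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s2} and \ref{s3}
from the same lemmas. In \cite{DLYY}, the upper estimate for $p\ge2$ rests on
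Theorem \ref{tA}. For $p<2$, a vector-valued H\"ormander condition is verified
for each high frequency piece of the operator, and the resulting weak type
$(1,1)$ bounds are interpolated. We also split into frequencies, but we arrange
that every piece has a \emph{compactly supported} kernel. The Plancherel
theorem can then be applied on each ball, and it bounds every piece pointwise
by a classical area function over a wider cone; see \eqref{key}. The cost of
widening the cone, which is needed in any case to compare (ii) with (iii),
gives exactly the range of $p$. Thus there is no H\"ormander condition to
check and nothing to interpolate. For the converse, we pair the ball averages
with a classical square function rather than with themselves. The classical
function is bounded on $L^{p'}(\Rn)$ for every $p$, so duality gives
membership in $W^{\alpha,p}(\Rn)$ and the norm estimate together. This replaces
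the mollification, the Triebel--Lizorkin theory and the vector-valued maximal
inequality used in \cite{DLYY}. Apart from elementary facts, we quote only the
Hardy--Littlewood maximal theorem and the Littlewood--Paley inequality for one
Schwartz kernel (Lemma \ref{lp}).

The individual devices are not new. Domination by a classical square function
goes back to Stein's treatment of first differences by means of $g_\lambda^*$
\cite{St61}. Reproducing formulas with one compactly supported factor appear
in Frazier and Jawerth \cite{FJ}. The pairing over cones is that of Coifman,
Meyer and Stein \cite{CMS}, and combining local $L^2$ bounds with a change of
aperture is common in the theory of their tent spaces (see, for example,
\cite{HNP}). The point of this paper is that these devices suffice, even for
the rough term $B_tg$ of order two.

We close with notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Rn)$,
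$p':=p/(p-1)$, and $M$ for the uncentered Hardy--Littlewood maximal operator
over balls. The constants implicit in $\lesssim$ and $\sim$ depend only on the
fixed parameters and auxiliary functions. Let
$\wh u(\xi):=\int u(x)e^{-ix\cdot\xi}\,dx$, and define the dilates of a
function or distribution by $\wh{\mu_t}(\xi):=\wh\mu(t\xi)$. Let $\delta$ be
the Dirac mass and $\chi:=|B(0,1)|^{-1}\mathbf 1_{B(0,1)}$, so that
$B_tf=\chi_t*f$. Fix a Schwartz function $\Theta$ with
$\wh\Theta\in C_c^\infty(B(0,1))$ and $\wh\Theta=1$ near $0$. For
$v\in L^q(\Rn)$ with $q\in(1,\infty)$,
\begin{equation}\label{approx}
(\Theta_\varepsilon-\Theta_R)*v\to v\quad\text{in }L^q(\Rn)
\quad\text{as }\varepsilon\to0,\ R\to\infty,
\end{equation}
because $\Theta_\varepsilon$ is an approximate identity and
$\|\Theta_R*v\|_q\le\|\Theta_R\|_q\|v\|_1\to0$ for a dense set of $v$.
Hence $\Sch_0$ is dense in $L^q(\Rn)$. Recall also that $\Da$ maps Schwartz
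functions into every $L^q(\Rn)$. So, by \eqref{approx}, the identity
\eqref{def} extends to all Schwartz functions $u$; for $\alpha=2$ it says that
$h=-\Delta f$ as distributions.

\section{Proof of Theorem \ref{t1}}\label{s2}

We begin with the textbook inequality for the area function; see
\cite[Chapter 7]{FS} or \cite[Chapter I]{St93}.

\begin{lemma}\label{lp}
Let $\psi\in\Sch_0$ and $q\in(1,\infty)$. If $h\in L^q(\Rn)$ and
$H(\cdot,t):=\psi_t*h$, then $\|\cA(H)\|_q\le C\|h\|_q$, where $C$ depends only
on $n$, $q$ and $\psi$.
\end{lemma}

The next lemma is also classical; see \cite[Chapter XII]{Tor}, \cite{Aus} and
\cite[Lemma 2.1]{CLYY}. We include the standard proof.

\begin{lemma}\label{ap}
Let $p\in(1,\infty)$ and $\lambda\in(\max\{1,2/p\},\infty)$. Uniformly in
$a\ge1$ and in measurable $F$,
\begin{equation}\label{aperture}
\|\cA_a(F)\|_p\lesssim a^{n/\min\{p,2\}}\|\cA(F)\|_p
\qquad\text{and}\qquad
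\|\cG_\lambda^*(F)\|_p\sim\|\cA(F)\|_p.
\end{equation}
\end{lemma}

\begin{proof}
For measurable $w\ge0$, the Tonelli theorem gives
\begin{equation}\label{ton}
\int_\Rn\cA_a(F)^2w\,dx=\int_0^\infty\int_\Rn|F(y,t)|^2
\left[\int_{B(y,at)}w\,dx\right]dy\,\frac{dt}{t^{n+1}}.
\end{equation}

Let $p\ge2$. Since $\int_{B(y,at)}w\le a^n\int_{B(y,t)}Mw$, we get
$\int\cA_a(F)^2w\le a^n\int\cA(F)^2Mw$. The first estimate follows by duality,
as $M$ is bounded on $L^{(p/2)'}(\Rn)$.

Let $p<2$. For $\tau>0$, put $O:=\{\cA(F)>\tau\}$ and
$O^*:=\{M\mathbf 1_O>a^{-n}/2\}$, so that $|O^*|\lesssim a^n|O|$.
If $B(y,at)\not\subset O^*$, then $|O\cap B(y,at)|\le|B(y,t)|/2$. Hence
$|B(y,at)\setminus O^*|\le2a^n|B(y,t)\setminus O|$ for all $(y,t)$. By the
Chebyshev inequality and \eqref{ton},
$$|\{\cA_a(F)>\tau\}|\le|O^*|+\frac1{\tau^2}\int_{\Rn\setminus O^*}\cA_a(F)^2\,dx
\lesssim a^n|O|+\frac{a^n}{\tau^2}\int_{\{\cA(F)\le\tau\}}\cA(F)^2\,dx.$$
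Integration against $\tau^{p-1}\,d\tau$ yields
$\|\cA_a(F)\|_p^p\lesssim a^n\|\cA(F)\|_p^p$.

The second estimate follows from the first, because
$\lambda/2>1/\min\{p,2\}$ and, on splitting $\Rn$ into dyadic annuli,
\begin{equation}\label{annuli}
2^{-\lambda n/2}\cA(F)\le\cG_\lambda^*(F)
\lesssim\sum_{k=0}^\infty2^{-k\lambda n/2}\cA_{2^k}(F).
\end{equation}
This proves the lemma.
\end{proof}

In the next two lemmas, $\alpha>0$, $p\in(1,\infty)$, and $\mu$ is a nonzero
radial distribution supported in the closed unit ball. Moreover,
$f\in L^p(\Rn)$, and $F$ is a measurable function such that
\begin{equation}\label{F}
F(\cdot,t)=t^{-\alpha}\mu_t*f\in L^p(\Rn),\qquad t\in(0,\infty).
\end{equation}

\begin{lemma}\label{upper}
Suppose that, for some $\gamma>0$ and some $\beta\in(0,\alpha]$ with
$\beta>\frac np-\frac n2$,
\begin{equation}\label{mu}
|\wh\mu(\xi)|\lesssim\min\{|\xi|^{\alpha-\beta},|\xi|^{\alpha+\gamma}\},
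\qquad\xi\ne0.
\end{equation}
If $f\in W^{\alpha,p}(\Rn)$, then $\|\cA(F)\|_p\lesssim\|\Da f\|_p$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. Then
$\operatorname{Re}\wh\phi\ge\cos1>0$ on $B(0,1)$, so the equation
$$\wh\Theta(\xi)-\wh\Theta(2\xi)=|\xi|^\alpha\wh\phi(\xi)\wh\psi(\xi)$$
defines a function $\psi\in\Sch_0$. Let $H(\cdot,s):=\psi_s*\Da f$. By
\eqref{def}, $(\Theta_s-\Theta_{2s})*f=s^\alpha\phi_s*H(\cdot,s)$.
We sum this over $s=rt$, where $r$ runs through
$2^{\mathbb Z}:=\{2^j:j\in\mathbb Z\}$. The left side telescopes to $f$, by
\eqref{approx}. Convolving with $t^{-\alpha}\mu_t$, we obtain, in the sense of
distributions,
\begin{equation}\label{series}
F(\cdot,t)=\sum_{r\in2^{\mathbb Z}}r^\alpha\,k_{r,t}*H(\cdot,rt),
\qquad k_{r,t}:=\mu_t*\phi_{rt}.
\end{equation}

The smooth function $k:=k_{r,t}$ is supported in $B(0,(1+r)t)$, and
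$\wh k(\xi)=\wh\mu(t\xi)\wh\phi(rt\xi)$. The two bounds in \eqref{mu} give,
respectively,
$$\|\wh k\|_\infty\lesssim r^{\beta-\alpha}\qquad\text{and}\qquad
\|\wh k\|_2\lesssim r^{-\alpha-\gamma}(rt)^{-n/2}.$$
On a ball $B(x,t)$, the function $k*H(\cdot,rt)$ equals $k*v$, where
$v:=H(\cdot,rt)\mathbf 1_{B(x,(2+r)t)}$. By the Plancherel theorem and the
Cauchy--Schwarz inequality,
$$\|k*v\|_{L^2(B(x,t))}\lesssim\min\{\|k*v\|_2,\,t^{n/2}\|k*v\|_\infty\}
\lesssim\min\{\|\wh k\|_\infty,\,t^{n/2}\|\wh k\|_2\}\,\|v\|_2.$$
Testing \eqref{series} against $C_c^\infty(B(x,t))$, we therefore find that
$$\|F(\cdot,t)\|_{L^2(B(x,t))}\lesssim\sum_{r\in2^{\mathbb Z}}
\min\{r^\beta,r^{-\gamma-n/2}\}\,\|H(\cdot,rt)\|_{L^2(B(x,(2+r)t))}.$$
Now take the norm in $L^2(dt/t^{n+1})$. The Minkowski inequality and the
substitution $s=rt$ give
\begin{equation}\label{key}
\cA(F)(x)\lesssim\sum_{r\in2^{\mathbb Z}}
\min\{r^{\beta+n/2},r^{-\gamma}\}\,\cA_{1+2/r}(H)(x),\qquad x\in\Rn.
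\end{equation}
By Lemma \ref{ap},
$$\|\cA(F)\|_p\lesssim\Bigg[\sum_{r\in2^{\mathbb Z},\,r\le1}
r^{\beta+\frac n2-\frac n{\min\{p,2\}}}
+\sum_{r\in2^{\mathbb Z},\,r>1}r^{-\gamma}\Bigg]\|\cA(H)\|_p.$$
Both geometric series converge by the assumptions on $\beta$ and $\gamma$, and
$\|\cA(H)\|_p\lesssim\|\Da f\|_p$ by Lemma \ref{lp}.
\end{proof}

The converse needs neither \eqref{mu} nor any restriction on $p$.

\begin{lemma}\label{lower}
If $\cA(F)\in L^p(\Rn)$, then $f\in W^{\alpha,p}(\Rn)$ and
$\|\Da f\|_p\lesssim\|\cA(F)\|_p$.
\end{lemma}

\begin{proof}
Let $\wh\eta$ be the product of $\overline{\wh\mu}$ and a nonnegative radial
function in $C_c^\infty(\Rn\setminus\{0\})$, chosen so that $\eta\ne0$. Then
$\eta\in\Sch_0$ and, after multiplying $\eta$ by a positive constant,
$$\int_0^\infty\wh\mu(t\xi)\wh\eta(t\xi)\,\frac{dt}{t^{1+\alpha}}=|\xi|^\alpha,
\qquad\xi\ne0,$$
since the left side is positive, radial and homogeneous of degree $\alpha$.
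For $u\in\Sch_0$, let $U(\cdot,t):=\eta_t*u$, which vanishes for $t$ outside a
compact subset of $(0,\infty)$. Then
$\Da u=\int_0^\infty t^{-\alpha}\mu_t*U(\cdot,t)\,\frac{dt}t$ in the Schwartz
space. As $\mu$ is even, \eqref{F} and the Tonelli theorem give
\begin{align*}
\left|\int_\Rn f\,\Da u\,dx\right|
&=\left|\int_0^\infty\int_\Rn FU\,dy\,\frac{dt}t\right|\\
&\le\frac1{|B(0,1)|}\int_\Rn\int_0^\infty\int_{B(x,t)}|FU|\,dy\,
\frac{dt}{t^{n+1}}\,dx\\
&\lesssim\int_\Rn\cA(F)\,\cA(U)\,dx\lesssim\|\cA(F)\|_p\|u\|_{p'}.
\end{align*}
The last line uses the Cauchy--Schwarz and H\"older inequalities and
Lemma \ref{lp}. The Riesz representation theorem now provides $h\in L^p(\Rn)$
satisfying \eqref{def} and $\|h\|_p\lesssim\|\cA(F)\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $c:=\frac12\int_\Rn x_1^2\chi(x)\,dx=\frac1{2n+4}$. We first show that,
for every $p\in(1,\infty)$,
\begin{equation}\label{unique}
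f,\ g,\ \cS(f,g)\in L^p(\Rn)\quad\Longrightarrow\quad g=c\Delta f.
\end{equation}
Fix $R>0$ and $u\in C_c^\infty(B(0,R))$. By the Taylor formula, as $t\to0$,
$$L(t):=\int_\Rn F_{f,g}(y,t)u(y)\,dy
=\int_\Rn\left[f\,\frac{B_tu-u}{t^2}-g\,B_tu\right]dy
\longrightarrow\int_\Rn(cf\Delta u-gu)\,dy.$$
For $t<1$ we have
$|L(t)|\lesssim\int_{B(0,R+1)}t^{-n}\int_{B(x,t)}|F_{f,g}(y,t)|\,dy\,dx$.
By the Cauchy--Schwarz and Minkowski inequalities,
$$\left\{\int_0^1|L(t)|^2\,\frac{dt}t\right\}^{\frac12}
\lesssim\int_{B(0,R+1)}\cS(f,g)\,dx<\infty.$$
So the limit of $L(t)$ is zero, which proves \eqref{unique}.

We turn to (I). By \eqref{unique}, (ii) implies (i) and determines $g$. In
view of Lemma \ref{ap}, it remains to show that
$\|\cS(f,c\Delta f)\|_p\sim\|\Delta f\|_p$ for $f\in W^{2,p}(\Rn)$. The
function $F:=F_{f,c\Delta f}$ satisfies \eqref{F} with $\alpha=2$ and
$$\mu:=\chi-\delta-c\Delta\chi,\qquad
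\wh\mu(\xi)=(1+c|\xi|^2)\wh\chi(\xi)-1.$$
Here $\mu\ne0$, because $\mu=\chi-\delta$ near the origin. By Lemmas
\ref{upper} and \ref{lower}, we only have to check \eqref{mu}.
Since $\wh\chi(\xi)=1-c|\xi|^2+O(|\xi|^4)$, we have
$|\wh\mu(\xi)|\lesssim|\xi|^4$ for $|\xi|\le1$. Next, $\wh\chi(\xi)$ is a
constant multiple of
$$\int_{-1}^1(1-s^2)^{\frac{n-1}2}e^{-is|\xi|}\,ds.$$
Let $\beta:=1$ if $n\le2$, and $\beta:=2$ if $n\ge3$. Integrating by parts
$\beta$ times gives $|\wh\chi(\xi)|\lesssim|\xi|^{-\beta}$, and hence
$|\wh\mu(\xi)|\lesssim|\xi|^{2-\beta}$ for $|\xi|\ge1$. Thus \eqref{mu} holds
with this $\beta$ and $\gamma=2$. The inequality $\beta>\frac np-\frac n2$
follows from $p>1$ if $n\le2$, and from $p>\frac{2n}{4+n}$ if $n\ge3$.
This proves (I).

For (II), take a nonzero $f\in C_c^\infty(B(0,1))$ with $\int f=0$. For $|y|<1$
and $t>2$, both $B_tf(y)$ and $B_t(\Delta f)(y)$ vanish. Thus
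$F:=F_{f,c\Delta f}$ satisfies $F(y,t)=-t^{-\alpha}f(y)$ there, with
$\alpha=2$. If $|x|>1$ and $t>2|x|$, then $B(0,1)\subset B(x,t)$, and so
\begin{equation}\label{tail}
\cA(F)(x)\ge\|f\|_2\left\{\int_{2|x|}^\infty
\frac{dt}{t^{2\alpha+n+1}}\right\}^{\frac12}
\sim\|f\|_2\,|x|^{-\frac{2\alpha+n}2},\qquad|x|>1.
\end{equation}
Hence $\cS(f,c\Delta f)\notin L^p(\Rn)$ when $p\le\frac{2n}{4+n}$. By
\eqref{unique}, no other $g$ satisfies (ii), and then (iii) fails by the first
inequality in \eqref{annuli}. This proves Theorem \ref{t1}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

The fractional case needs no further lemma.

\begin{proof}[Proof of Theorem \ref{t2}]
For $f\in L^p(\Rn)$, the function $F:=F_{\alpha,f}$ satisfies \eqref{F} with
$\mu:=\chi-\delta$, and
$$|\wh\mu(\xi)|=\int_\Rn[1-\cos(x\cdot\xi)]\chi(x)\,dx\le\min\{2,|\xi|^2\}.$$
This is \eqref{mu} with $\beta=\alpha$ and $\gamma=2-\alpha$, and the condition
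$\beta>\frac np-\frac n2$ is the same as $p>\frac{2n}{2\alpha+n}$. Lemmas
\ref{upper} and \ref{lower} give the equivalence of (i) and (ii), with
$\|\cS_\alpha(f)\|_p\sim\|\Da f\|_p$. Lemma \ref{ap} gives the rest of (I).

For (II), take again a nonzero $f\in C_c^\infty(B(0,1))$ with $\int f=0$. Being
a Schwartz function, it belongs to $W^{\alpha,p}(\Rn)$. We have
$F(y,t)=-t^{-\alpha}f(y)$ for $|y|<1$ and $t>2$, so \eqref{tail} holds. By
\eqref{tail} and \eqref{annuli}, neither $\cS_\alpha(f)$ nor
$\cG_{\alpha,\lambda}^*(f)$ belongs to $L^p(\Rn)$ when
$p\le\frac{2n}{2\alpha+n}$. This proves Theorem \ref{t2}.
\end{proof}

\begin{remark}
(i) In both theorems, the proofs show that (ii) and (iii) imply (i) for every
$p\in(1,\infty)$. The restriction on $p$ enters only when \eqref{key} is summed
over $r\le1$.

(ii) The proof of Theorem \ref{t2}(I) remains valid if $\chi$ is replaced by
any radial $\Phi\in L^1(\Rn)$ supported in the unit ball with $\int\Phi=1$,
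since $|\wh\Phi(\xi)-1|\lesssim\min\{1,|\xi|^2\}$. Compare the generalized area
functions in \cite{SWYY}.
\end{remark}

\end{document}
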